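\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Db}{D^b_{\mathrm{coh}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sRHom}{\mathrm{R}\mathcal{H}om}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\len}{\operatorname{length}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
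\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\title{Which curves on a surface support admissible subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective surface over an algebraically closed field of characteristic zero. When $X$ is not rational, we find all closed subsets $Z \neq X$ that occur as supports of admissible subcategories of $\Db(X)$. They are the subsets in which each connected component either contracts to a smooth point or is a fiber of a ruling with at least three irreducible components. On a rational surface the same description holds for negative semidefinite curves, and we give the complete list of supports when $-K_X$ is nef. The main tool is a thickening of $Z$ on which no line bundle with the same degrees as the canonical bundle has a section. This yields a numerical condition on $Z$ that, unlike the subcategory itself, can be pushed forward along blow-downs.
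\end{abstract}
\maketitle

\section{Introduction}

If $\pi\colon X \to Y$ is a birational morphism of smooth projective surfaces, then by Orlov's formula~\cite{Orl92} the category $\Db(X)$ has an admissible subcategory whose support is the exceptional locus of $\pi$. The expected parallel between semi-orthogonal decompositions and the minimal model program~\cite{BO02} suggests a converse: an admissible subcategory that lives on a curve should indicate that the curve can be blown down.

The problem of understanding which curves can support admissible subcategories was taken up by Pirozhkov~\cite{Pir25}. He proved that all components of such a curve are rational, that at least one of them has negative canonical degree, and that on a surface at least one has negative self-intersection. These conditions are far from sufficient. For example, they hold for any configuration of rational curves that contains a $(-1)$-curve, so they say little about non-minimal surfaces.

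We solve the problem for all surfaces that are not rational. Call a connected curve $Z \subset X$ an \emph{exceptional tree} if it is the exceptional locus of a birational morphism from $X$ to a smooth projective surface. By a \emph{ruling} we mean a morphism onto a smooth curve with general fiber~$\PP^1$.

\begin{theorem}[see Theorem~\ref{thm:main}]
\label{thm:main_intro}
Let $X$ be a smooth projective surface over an algebraically closed field of characteristic zero, and assume that $X$ is not rational. A closed subset $Z \subsetneq X$ is the support of an admissible subcategory of $\Db(X)$ if and only if each connected component of $Z$ is either
\begin{itemize}
\item[(a)] an exceptional tree, or
\item[(b)] a fiber of a ruling, with at least three irreducible components.
\end{itemize}
The same is true on a rational surface for curves $Z$ with negative semidefinite intersection matrix.
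\end{theorem}

So, at the level of supports, the converse to Orlov's formula holds on every surface of non-negative Kodaira dimension. One also gets a categorical form of Castelnuovo's criterion: a connected negative definite curve on any smooth projective surface contracts to a smooth point if and only if it is the support of an admissible subcategory.

Rational surfaces have more supports. The next result lists all of them on surfaces with nef anticanonical class, such as weak del Pezzo surfaces and relatively minimal rational elliptic surfaces. As usual, a $(-n)$-curve is a smooth rational curve with self-intersection $-n$.

\begin{theorem}[see Theorem~\ref{thm:nef}]
\label{thm:nef_intro}
Let $Z$ be a connected curve on a smooth projective surface $X$ such that $K_X \cdot C \leq 0$ for each component $C \subset Z$. Then $Z$ is the support of an admissible subcategory if and only if it consists of $(-2)$-curves and a nonempty set of pairwise disjoint $(-1)$-curves. Any admissible subcategory with such a support contains an object with nonzero numerical class, so it is not a phantom or a quasi-phantom.
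\end{theorem}

One case is not settled here: indefinite curves on rational surfaces that have a component of positive canonical degree. For these we only obtain necessary conditions. For instance, \emph{every} component has negative self-intersection (Corollary~\ref{cor:negative}). Example~\ref{ex:open} shows a curve about which we cannot decide.

The natural approach to Theorem~\ref{thm:main_intro} is to contract a $(-1)$-curve in the support and use induction. However, an admissible subcategory of a blow-up need not be compatible with Orlov's decomposition. We get around this by extracting a numerical condition that survives contractions.

\begin{proposition}[see Proposition~\ref{prop:thickening}]
\label{prop:intro}
Let $Z \subsetneq X$ be the support of an admissible subcategory. There is an effective divisor $W$ with support $Z$ such that for any decomposition $W = R + D$ with $R \geq 0$ and $D > 0$ some component $C$ of $D$ satisfies $(K_X - R) \cdot C < 0$.
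\end{proposition}

The case $R = 0$ is the theorem on canonical degrees from~\cite{Pir25}. The proof builds on two earlier ideas. One, due to Kawatani and Okawa~\cite{KO15}, is that sections of the canonical bundle obstruct semi-orthogonality. The other, due to Pirozhkov~\cite{Pir25, Pir26}, is to twist by line bundles that are defined only on an infinitesimal thickening of the support. The study of projections of points through their cohomology sheaves follows~\cite{Pir23}, where subcategories supported on a single $(-1)$-curve are classified.

The preprint~\cite{Kri26} states that an admissible subcategory supported in an exceptional locus is generated by an exceptional collection. It also states that on a blow-up of a surface with nef canonical class each connected component of a proper support meets the exceptional locus. We do not use these statements. They rest on \cite[Lem.~2.1]{Kri26}, which cannot hold as formulated: applied repeatedly to a full exceptional collection, it would rule out Krah's phantom~\cite{Kra24}.

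\textbf{Outline}. In Section~\ref{sec:rigid} we construct rigid sheaves on the support and deduce restrictions on its components. Section~\ref{sec:thickening} contains the proof of Proposition~\ref{prop:intro}. In Section~\ref{sec:proofs} we prove Theorems~\ref{thm:main_intro} and~\ref{thm:nef_intro}.

\section{Rigid sheaves on the support}
\label{sec:rigid}

Throughout, $X$ is a smooth connected projective surface over an algebraically closed field $\kk$ of characteristic zero, and $\omega = \OO_X(K_X)$.

\begin{definition}
The \emph{support} of an admissible subcategory $\cA \subset \Db(X)$ is the union of the supports of the cohomology sheaves of all objects of $\cA$.
\end{definition}

The support is closed, since $\cA$ has a classical generator. In this section and the next we fix a nonzero admissible subcategory $\cA$ with support $Z \neq X$, and we put $\cB := {}^\perp\cA$. Each object $E$ fits into a projection triangle
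\[ B_E \to E \to A_E \to B_E[1], \qquad A_E \in \cA, \quad B_E \in \cB. \]

Let $F$ be a coherent torsion sheaf and let $C$ be an irreducible curve. We write $\ell_C(F)$ for the length of $F$ at the generic point of $C$, so that $c_1(F) = \sum_C \ell_C(F)\, C$. For torsion sheaves $F$ and $G$ the Riemann--Roch theorem gives
\[ \chi(G, F) = -c_1(G) \cdot c_1(F), \qquad \chi(F \otimes \omega) = \chi(F) + K_X \cdot c_1(F). \]
For complexes $E$ and $E'$ we denote by $\sExt^i(E, E')$ the cohomology sheaves of $\sRHom(E, E')$.

\begin{lemma}
\label{lem:vanishing}
Let $A \in \cA$ and $B \in \cB$. For all $i$ and $j$:
\begin{enumerate}
\item all cohomology groups of the sheaves $\sExt^i(B, A)$ and $\sExt^i(A, B) \otimes \omega$ vanish;
\item $\Ext^1(\cH^i(B), \cH^j(A)) = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\RHom(B, A) = 0$, and hence $\RHom(A, B \otimes \omega) = 0$ by Serre duality. The sheaves in (1) are supported on $Z$, so they can only have $H^0$ and $H^1$. Thus the local-to-global spectral sequences degenerate, which proves (1).

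For (2) we use, as in \cite{IU05, Pir23}, the spectral sequence
\[ E_2^{p,q} = \bigoplus_i \Ext^p(\cH^i(B), \cH^{i+q}(A)) \Rightarrow \Hom(B, A[p+q]) = 0. \]
It is concentrated in the columns $p = 0, 1, 2$, so no differential enters or leaves the column $p = 1$.
\end{proof}

\begin{lemma}
\label{lem:purity}
The set $Z$ has no isolated points. Each irreducible component $C \subset Z$ has a dense open subset $C^\circ$ such that no cohomology sheaf of an object of $\cA$ has a nonzero subsheaf supported at a point of $C^\circ$.
\end{lemma}

\begin{proof}
Put $B := B_{\OO_X}$. This object is isomorphic to $\OO_X$ away from $Z$, so its support is $X$. By Lemma~\ref{lem:vanishing}(1), for any $A \in \cA$ the sheaves $\sExt^i(B, A)$ have no nonzero subsheaves of finite length. The support of $\sRHom(B, A)$ equals $\supp(A)$, and the first claim follows.

The local ring at the generic point $\eta \in C$ is a discrete valuation ring. Hence the complex $B_\eta$ is a direct sum of shifts of its cohomology modules, and it has $\OO_{X,\eta}$ as a direct summand. Therefore $\OO_U$ is a direct summand of $B|_U$ for some open neighborhood $U$ of $\eta$. Then $\cH^i(A)|_U$ is a direct summand of $\sExt^i(B, A)|_U$ for each $A \in \cA$, and we can take $C^\circ := C \cap U$.
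\end{proof}

We now project to $\cA$ a point that is thickened far enough in a direction transverse to $Z$.

\begin{proposition}
\label{prop:rigid}
For each irreducible component $C \subset Z$ there exist a sheaf $Q_C$ of finite length and an object $P_C \in \cA$ with $A_{Q_C} \simeq P_C \oplus P_C[1]$, such that the sheaves $H_C := \bigoplus_i \cH^i(P_C)$ have the following properties:
\begin{enumerate}
\item $C \subset \supp(H_C)$;
\item $\Ext^1(H_C, H_{C'}) = 0$ for all components $C, C' \subset Z$;
\item $\displaystyle \sum_{C' \subset Z} (-K_X \cdot C')\, \ell_{C'}\bigl(\sEnd(H_C)\bigr) \leq \ell_C(H_C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a smooth point $p$ of $Z$ that lies in $C^\circ$. Choose an affine neighborhood $U$ of $p$ and functions $u, v$ on $U$ such that $u$ generates the ideal of $Z \cap U$ and $(u, v)$ is the ideal of $p$.

The functor $E \mapsto A_E$ is a Fourier--Mukai transform with some kernel $\mathcal{P} \in \Db(X \times X)$ by \cite[Thm.~7.1]{Kuz11}. It kills the skyscraper sheaves of all points outside $Z$, so $\mathcal{P}$ is supported on $Z \times X$. Thus for large $n$ the function $u^n$ acts by zero on the object $\mathcal{P}|_{U \times X}$. Fix such an $n$ and put $Q = Q_C := \OO_U/(u^n, v)$.

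Let $\mathcal{P}'$ be the cone of multiplication by $v$ on $\mathcal{P}|_{U \times X}$. It is supported on $\{p\} \times X$. The Koszul resolution of $Q$ shows that the derived tensor product of $\mathcal{P}$ with the pullback of $Q$ is isomorphic to $\mathcal{P}' \oplus \mathcal{P}'[1]$. Let $P_C$ be the pushforward of $\mathcal{P}'$ to the second factor. Then $A_Q \simeq P_C \oplus P_C[1]$, and in particular $P_C \in \cA$. For the rest of the proof we write $A := A_Q$ and $B := B_Q$.

(1) Since $p \in Z$, the sheaf $Q$ does not lie in $\cB$. So the morphism $Q \to A$ is nonzero and $p \in \supp(H_C)$. By Lemma~\ref{lem:purity} the point $p$ is not isolated in $\supp(H_C)$, and $C$ is the only component of $Z$ through $p$.

(2) The map $Q \to \cH^0(A)$ vanishes by Lemma~\ref{lem:purity}. The long exact sequence of the projection triangle then gives $\cH^i(A) \simeq \cH^{i+1}(B)$ for all $i \neq -1$. Each sheaf $\cH^j(P_C)$ is a direct summand of both $\cH^j(A)$ and $\cH^{j-1}(A)$, and at least one of these two indices differs from $-1$. So $\cH^j(P_C)$ is a direct summand of a cohomology sheaf of $B$. It remains to apply Lemma~\ref{lem:vanishing}(2) to the objects $B$ and $P_{C'}$.

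(3) For a complex $M$ with torsion cohomology sheaves put
\[ \chi^+(M) := \sum_i \chi(\cH^i(M)), \]
where the sum is taken \emph{without} signs. Suppose that one vertex of an exact triangle has cohomology sheaves of finite total length $d$. Then the long exact sequence shows that the values of $\chi^+$ on the other two vertices differ by at most $d$. We apply this to the triangles
\begin{gather*}
\sRHom(A, A) \to \sRHom(Q, A) \to \sRHom(B, A), \\
\sRHom(A, B) \to \sRHom(A, Q) \to \sRHom(A, A).
\end{gather*}
By Serre duality both middle terms have total length $\dim \Ext^*(Q, A)$. By Lemma~\ref{lem:vanishing}(1) we have $\chi^+(\sRHom(B, A)) = 0$. Therefore
\begin{equation}
\label{eq:chi}
\chi^+(\sRHom(A, B)) \leq 2 \dim \Ext^*(Q, A).
\end{equation}

Let us compute the left-hand side. At the generic point of a component $C' \subset Z$ we have $B \simeq A[-1]$, and $A$ is a direct sum of shifts of its cohomology modules. For a module $M$ of finite length over a discrete valuation ring, the modules $\Hom(M, M)$ and $\Ext^1(M, M)$ have the same length. Since $\bigoplus_i \cH^i(A) \simeq H_C^{\oplus 2}$, we get
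\[ \sum_i \ell_{C'}\bigl(\sExt^i(A, B)\bigr) = 8\, \ell_{C'}\bigl(\sEnd(H_C)\bigr). \]
By Lemma~\ref{lem:vanishing}(1) we have $\chi(\sExt^i(A, B) \otimes \omega) = 0$ for each $i$. So Riemann--Roch gives
\[ \chi^+(\sRHom(A, B)) = 8 \sum_{C'} (-K_X \cdot C')\, \ell_{C'}\bigl(\sEnd(H_C)\bigr). \]

Now we bound the right-hand side. Let $M$ be the stalk of $H_C$ at $p$. By Lemma~\ref{lem:purity} the function $v$ is not a zero divisor on $M$. It restricts to a uniformizer on $C$, so $\dim M/vM = \ell_C(H_C)$. By the Koszul resolution, $\Ext^*(Q, H_C)$ consists of the kernel and the cokernel of $u^n$ on $M/vM$. Thus
\[ \dim \Ext^*(Q, A) \leq 2 \dim \Ext^*(Q, H_C) \leq 4\, \ell_C(H_C). \]
Substituting both computations into~\eqref{eq:chi} and dividing by $8$ proves (3).
\end{proof}

To use these sheaves we need to discard some components of their supports. Let $Y \subset X$ be a reduced curve and let $F$ be a torsion sheaf. Denote by $F^Y \subset F$ the largest subsheaf whose support contains no component of $Y$, and put $F_Y := F/F^Y$. The sheaf $F_Y$ is supported on $Y$ and agrees with $F$ at the generic points of $Y$. The support of any nonzero subsheaf of $F_Y$ contains a component of $Y$. The following is a variant of Mukai's lemma~\cite{Muk87}.

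\begin{lemma}
\label{lem:subcurve}
If $F$ and $G$ are torsion sheaves with $\Ext^1(G, F) = 0$, then $\Ext^1(G_Y, F_Y) = 0$.
\end{lemma}

\begin{proof}
Comparing supports, we see that $\Hom(G^Y, F_Y) = 0$ and that
\[ \Ext^2(G_Y, F^Y) \simeq \Hom(F^Y, G_Y \otimes \omega)^\vee = 0. \]
Hence in the sequence
\[ \Ext^1(G_Y, F) \to \Ext^1(G_Y, F_Y) \to \Ext^1(G, F_Y) \]
the first map is surjective and the second is injective. Their composition factors through $\Ext^1(G, F) = 0$.
\end{proof}

The rationality claim in the next statement is \cite[Thm.~6.5]{Pir25}. For completeness we include an infinitesimal version of Pirozhkov's argument.

\begin{corollary}
\label{cor:negative}
Each irreducible component $C \subset Z$ is a rational curve with $C^2 < 0$.
\end{corollary}

\begin{proof}
Put $F := (H_C)_C$. This is a nonzero sheaf supported on $C$, and $\Ext^1(F, F) = 0$ by Proposition~\ref{prop:rigid} and Lemma~\ref{lem:subcurve}. Therefore $-\ell_C(F)^2\, C^2 = \chi(F, F) > 0$.

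Choose $m$ such that $F$ is an $\OO_{mC}$-module. Let $\nu\colon \widetilde{C} \to X$ be the normalization of $C$. Let $V$ be the quotient of $\nu^* F$ by its torsion; it is a vector bundle of some rank $r > 0$. The composition
\[ \OO_{mC} \to \sEnd(F) \to \nu_* \sEnd(V) \xrightarrow{\ \mathrm{tr}\ } \nu_* \OO_{\widetilde{C}} \]
is $r$ times the natural map. Its cokernel has finite length, so it is surjective on $H^1$. But $H^1(\sEnd(F)) \subset \Ext^1(F, F) = 0$. Thus $\widetilde{C}$ has genus zero.
\end{proof}

\begin{corollary}
\label{cor:disjoint}
Assume that $K_X \cdot C \leq 0$ for all components $C \subset Z$. Then the $(-1)$-curves in $Z$ are pairwise disjoint, and $K_X \cdot c_1(P_e) \neq 0$ for each $(-1)$-curve $e \subset Z$.
\end{corollary}

\begin{proof}
For a module $M = \bigoplus_i S/(t^{a_i})$ over a discrete valuation ring $S$ with uniformizer $t$ we have
\[ \len \End(M) = \sum_{i,j} \min(a_i, a_j) \geq \len M, \]
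with equality only if $M$ is cyclic. Apply Proposition~\ref{prop:rigid}(3) to a $(-1)$-curve $e \subset Z$. All terms on the left are non-negative, and the term with $C' = e$ is already at least $\ell_e(H_e)$. So all other components of $\supp(H_e)$ have canonical degree zero, and the stalk of $H_e$ at the generic point of $e$ is cyclic. In particular, exactly one cohomology sheaf of $P_e$ has $e$ in its support. Hence $K_X \cdot c_1(P_e) = \pm \ell_e(H_e) \neq 0$.

Let $e' \subset Z$ be another $(-1)$-curve and put $Y := e \cup e'$. We have just seen that $(H_e)_Y$ is supported on $e$, and likewise $(H_{e'})_Y$ is supported on $e'$. By Proposition~\ref{prop:rigid}(2) and Lemma~\ref{lem:subcurve} there is no $\Ext^1$ between these sheaves. Thus
\[ 0 \leq \chi\bigl((H_e)_Y, (H_{e'})_Y\bigr) = -\ell_e(H_e)\, \ell_{e'}(H_{e'})\, (e \cdot e'), \]
and so $e \cdot e' = 0$.
\end{proof}

\section{Line bundles on a thickening of the support}
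\label{sec:thickening}

\begin{definition}
An effective divisor $W$ on $X$ is \emph{$K$-negative} if for any decomposition $W = R + D$ with $R \geq 0$ and $D > 0$ there is an irreducible component $C$ of $D$ with $(K_X - R) \cdot C < 0$.
\end{definition}

The zero divisor is $K$-negative for trivial reasons. To construct a $K$-negative divisor from $\cA$ we use some standard facts about a projective scheme $T$ of dimension one over $\kk$; see \cite[\S 8.2, \S 9.2]{BLR90}. The Picard functor of $T$ is represented by a smooth group scheme. The $\kk$-points of its identity component $\Pic^0(T)$ are exactly the line bundles that have degree zero on every irreducible component of $T$.

\begin{lemma}
\label{lem:algebra}
Let $T$ be as above, and let $\cE$ be a coherent sheaf of associative $\OO_T$-algebras with $H^1(T, \cE) = 0$. Then for any right $\cE$-module $\cN$ and any $L \in \Pic^0(T)$ there is an isomorphism of $\OO_T$-modules $\cN \otimes L \simeq \cN$.
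\end{lemma}

\begin{proof}
Since $\cN \otimes L \simeq \cN \otimes_{\cE} (\cE \otimes L)$, it suffices to show that $\cE \otimes L \simeq \cE$ as left $\cE$-modules. The line bundles $L$ with this property form a subgroup of $\Pic^0(T)$. As $\Pic^0(T)$ is connected, it is enough to check that this subgroup contains a nonempty open subset.

Let $S \to \Pic^0(T)$ be a faithfully flat morphism of finite type that is induced by a line bundle $\mathcal{L}$ on $T \times S$. Let $s \in S$ be a closed point over the identity. Denote by $\cE_S$ the pullback of $\cE$ to $T \times S$. The sheaf $\cE_S \otimes \mathcal{L}$ is flat over $S$ and its fiber at $s$ is $\cE$. Since $H^1(T, \cE) = 0$, by cohomology and base change the unit section of this fiber extends over a neighborhood of $s$.

The extension defines a morphism of left modules $\cE_S \to \cE_S \otimes \mathcal{L}$. It is surjective on the fiber over $s$, hence on all nearby fibers because $T$ is proper. A surjection between locally isomorphic coherent sheaves is an isomorphism. Finally, the map $S \to \Pic^0(T)$ is open.
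\end{proof}

\begin{proposition}
\label{prop:thickening}
There exists a $K$-negative divisor $W$ with support $Z$.
\end{proposition}

\begin{proof}
Let $Q := \bigoplus_{C \subset Z} Q_C$ be the sum of the sheaves from Proposition~\ref{prop:rigid}. Consider its projection triangle
\[ B \to Q \to A \xrightarrow{\ \delta\ } B[1]. \]
The support of $A$ is the whole of $Z$. Put $\cE := \sExt^0(A, A)$ and $\cN := \sExt^1(A, B)$. Composition makes $\cE$ a coherent sheaf of $\OO_X$-algebras and $\cN$ a right $\cE$-module. Both sheaves are supported on $Z$, so they are modules over $\OO_T$ for a thickening $T := mZ$ with $m \gg 0$.

Consider the exact sequence
\[ \sExt^{-1}(B, A) \to \cE \to \sExt^0(Q, A). \]
The first sheaf has vanishing $H^1$ by Lemma~\ref{lem:vanishing}(1). So does its image in $\cE$, because $Z$ has dimension one. The last sheaf has finite length. Therefore $H^1(T, \cE) = 0$. Combining Lemma~\ref{lem:algebra} with Lemma~\ref{lem:vanishing}(1), we obtain
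\begin{equation}
\label{eq:no_sections}
H^0(\cN \otimes \omega \otimes L) = 0 \quad \text{for all } L \in \Pic^0(T).
\end{equation}

The morphism $\delta$ defines a global section of $\cN$. The subsheaf that it generates is isomorphic to $\OO_W$ for a closed subscheme $W \subset T$. At each generic point of $Z$ the morphism $\delta$ is an isomorphism of nonzero complexes, so $W$ has support $Z$. By~\eqref{eq:no_sections} the sheaf $\OO_W$ has no nonzero subsheaves of finite length. Thus $W$ has no embedded points, i.e., it is an effective divisor.

Suppose that $W$ is not $K$-negative. Then $W = R + D$ with $R \geq 0$ and $D > 0$, where the number $d_C := (K_X - R) \cdot C$ is non-negative for each component $C$ of $D$. On every component $C \subset Z$ choose a smooth point of $Z$, and near that point choose a function that restricts to a uniformizer on $C$. It cuts out an effective Cartier divisor $\Delta_C$ on $T$ supported at the chosen point. This divisor has degree one on $C$ and misses the other components. Put
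\[ \Delta := \sum_{C \subset Z} d_C\, \Delta_C, \qquad L := \OO_T(\Delta) \otimes \OO_X(R - K_X)|_T. \]
The line bundle $L$ has degree zero on all components, so $L \in \Pic^0(T)$. Twisting the inclusions $\OO_D(-R) \subset \OO_W \subset \cN$ by $\omega \otimes L$, we get
\[ \OO_T(\Delta)|_D \subset \cN \otimes \omega \otimes L. \]
The restriction of $\Delta$ to $D$ is effective, so the sheaf on the left has a nonzero section. This contradicts~\eqref{eq:no_sections}.
\end{proof}

\begin{lemma}
\label{lem:contraction}
Let $\pi\colon X \to Y$ be the blow-up of a point $y$ on a smooth projective surface. If $W$ is a $K$-negative divisor on $X$, then $\pi_* W$ is a $K$-negative divisor on $Y$.
\end{lemma}

\begin{proof}
Suppose that $\pi_* W = R' + D'$ with $R' \geq 0$ and $D' > 0$, and that $K_Y - R'$ has non-negative degree on all components of $D'$. Let $e$ be the exceptional curve, let $w$ be its coefficient in $W$, and let $\mu$ be the multiplicity of $R'$ at $y$. Put $r := \min(w, \mu + 1)$. Let $R$ be the sum of $re$ and the strict transform of $R'$. Then $D := W - R$ is effective and nonzero, and
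\[ K_X - R = \pi^*(K_Y - R') + (\mu + 1 - r)\, e. \]
Since $\mu + 1 - r \geq 0$, this divisor has non-negative degree on the strict transform of each component of $D'$. The only other possible component of $D$ is $e$. It occurs only if $r < w$; in that case $r = \mu + 1$ and $(K_X - R) \cdot e = 0$. Hence $W$ is not $K$-negative.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

For brevity we say that a closed subset $Z \subsetneq X$ is \emph{a support} if it is the support of some admissible subcategory of $\Db(X)$. An object with disconnected support splits into a direct sum, and objects with disjoint supports are completely orthogonal. It follows that $Z$ is a support if and only if all its connected components are supports. By Lemma~\ref{lem:purity} a point is never a support, so we only need to consider connected curves.

We have two ways to produce new supports from old ones.

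\begin{lemma}
\label{lem:constructions}
Let $Z \subsetneq X$ be a support, possibly empty.
\begin{enumerate}
\item If $\pi\colon X' \to X$ is the blow-up of a point $x$, then $\pi^{-1}(Z \cup \{x\})$ is a support.
\item If $C \not\subset Z$ is a $(-2)$-curve that meets $Z$, then $Z \cup C$ is a support.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cA$ be an admissible subcategory with support $Z$. For (1), let $e$ be the exceptional curve and take the subcategory $\langle \OO_e(-1), \pi^* \cA \rangle$. It is admissible by~\cite{Orl92}.

For (2), recall that the spherical twist
\[ \Phi(E) := \mathrm{Cone}\bigl(\RHom(\OO_C, E) \otimes \OO_C \to E\bigr) \]
is an autoequivalence of $\Db(X)$~\cite{ST01}. It does not change objects away from $C$, so the support of $\Phi(\cA)$ agrees with $Z$ outside $C$. Take $E \in \cA$ with $\supp(E) = Z$. The complex $\sRHom(\OO_C, E)$ has finite nonempty support $C \cap Z$, so $\RHom(\OO_C, E) \neq 0$. Since $E$ vanishes at the generic point of $C$, the object $\Phi(E)$ does not vanish there. Thus $\Phi(\cA)$ has support $Z \cup C$.
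\end{proof}

\begin{theorem}
\label{thm:nef}
Let $Z \subset X$ be a connected curve such that $K_X \cdot C \leq 0$ for each component $C \subset Z$. Then $Z$ is a support if and only if it consists of $(-2)$-curves and a nonempty set of pairwise disjoint $(-1)$-curves. Any admissible subcategory with support $Z$ contains an object with nonzero numerical class.
\end{theorem}

\begin{proof}
Suppose that $Z$ is a support. By Corollary~\ref{cor:negative} all its components have negative self-intersection. By adjunction each of them is then a $(-1)$-curve or a $(-2)$-curve. Proposition~\ref{prop:thickening}, used with $R = 0$, shows that at least one is a $(-1)$-curve. Disjointness of the $(-1)$-curves and the last claim of the theorem follow from Corollary~\ref{cor:disjoint}.

Conversely, the structure sheaves of pairwise disjoint $(-1)$-curves form an exceptional collection, so the union of these curves is a support. Since $Z$ is connected, we can add its $(-2)$-curves one at a time by Lemma~\ref{lem:constructions}(2).
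\end{proof}

\begin{theorem}
\label{thm:main}
Let $Z \subset X$ be a connected curve. Assume that $X$ is not rational, or that the intersection matrix of $Z$ is negative semidefinite. Then $Z$ is a support if and only if it is an exceptional tree or a fiber of a ruling with at least three irreducible components.
\end{theorem}

\begin{proof}
An exceptional tree is obtained from the empty set by a sequence of blow-ups, so it is a support by Lemma~\ref{lem:constructions}(1).

Next we treat fibers. A fiber of a ruling with $n$ components is obtained from a smooth fiber by $n - 1$ blow-ups. For $n = 1$ it is not a support by Corollary~\ref{cor:negative}. For $n = 2$ it consists of two intersecting $(-1)$-curves, so it is not a support by Theorem~\ref{thm:nef}. For $n = 3$ it is a chain with self-intersections $(-1, -2, -1)$ or $(-2, -1, -2)$, and both chains are supports by Theorem~\ref{thm:nef}. By Lemma~\ref{lem:constructions}(1) all fibers with $n > 3$ are supports as well.

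It remains to show that if $Z$ is a support, then it is an exceptional tree or a fiber of a ruling. By Proposition~\ref{prop:thickening} there is a $K$-negative divisor $W$ with support $Z$. Contract a $(-1)$-curve in $Z$, then a $(-1)$-curve in the image of $Z$, and so on for as long as possible. We obtain a birational morphism $\pi\colon X \to Y$ of smooth projective surfaces such that $\pi(Z)$ contains no $(-1)$-curves. The exceptional locus of $\pi$ lies in $Z$, so $Z = \pi^{-1}(\pi(Z))$. If $\pi(Z)$ is a point, then $Z$ is an exceptional tree.

Otherwise $\pi(Z)$ is a connected curve. It is the support of the divisor $\pi_* W$, which is $K$-negative by Lemma~\ref{lem:contraction}. Hence there is a component $C \subset \pi(Z)$ with $K_Y \cdot C < 0$. It is not a $(-1)$-curve, so $C^2 \geq 0$ by adjunction. All components of $\pi(Z)$ are rational by Corollary~\ref{cor:negative}.

Suppose that $C^2 > 0$. Then $\pi^* C$ is a divisor of positive self-intersection supported on $Z$. The curve $C$ is nef and has negative canonical degree, so all plurigenera of $Y$ vanish and $Y$ is birationally ruled. If $Y$ were not rational, it would map onto a curve of positive genus. The rational curve $C$ would lie in a fiber, which is impossible since $C^2 > 0$. So $X$ is rational and $Z$ is not negative semidefinite, contrary to the assumption.

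Therefore $C^2 = 0$. By adjunction $C$ is a smooth rational curve, so it is a fiber of a ruling $f\colon Y \to S$; see \cite[Prop.~V.4.3]{BHPV04}. If $\pi(Z) \neq C$, then some other component $C' \subset \pi(Z)$ meets $C$. This rational curve dominates $S$, so $X$ is rational. Moreover, the divisor $\pi^*(nC + C')$ has positive self-intersection for large $n$. This again contradicts the assumption. We conclude that $\pi(Z) = C$, and $Z$ is a fiber of the ruling $f \circ \pi$.
\end{proof}

\begin{corollary}
Let $X$ be a surface of non-negative Kodaira dimension. Then the supports $Z \neq X$ of admissible subcategories are exactly the exceptional loci of birational morphisms from $X$ to smooth projective surfaces. If moreover $H^0(X, \omega) \neq 0$, then in any semi-orthogonal decomposition $\Db(X) = \langle \cA, \cB \rangle$ one of the two components has such a support.
\end{corollary}

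\begin{proof}
Such a surface is not rational and has no rulings, and disjoint exceptional trees can be contracted simultaneously. So the first claim follows from Theorem~\ref{thm:main}. For the second, Kawatani and Okawa~\cite{KO15} proved that one of the two components is supported in the base locus of $|K_X|$.
\end{proof}

We finish with two examples on rational surfaces. The first shows that the assumption in Theorem~\ref{thm:main} cannot be dropped.

\begin{example}
Let $X \to \PP^1$ be a relatively minimal rational elliptic surface with a section $e$ and a reducible fiber $F$. The section is a $(-1)$-curve and the components of $F$ are $(-2)$-curves, so $Z := e \cup F$ is a support by Theorem~\ref{thm:nef}. Since $(e + F)^2 = 1$, the curve $Z$ cannot be contracted even to a singular point. If $F$ has type $I_n$, then $Z$ is not a tree. On the other hand, the union of $e$ with an irreducible nodal fiber is not a support by Corollary~\ref{cor:negative}, although both of its components are rational and one of them is a $(-1)$-curve.
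\end{example}

The second lies in the case that remains open.

\begin{example}
\label{ex:open}
Take an irreducible nodal anticanonical curve on a del Pezzo surface of degree one and blow up the node. The strict transform is a $(-3)$-curve $C$ that meets the exceptional curve $e$ in two points. Both components of $Z := C \cup e$ are rational and have negative self-intersection, and one checks directly that the divisor $C + 2e$ is $K$-negative. Thus $Z$ satisfies the necessary conditions of Corollary~\ref{cor:negative} and Proposition~\ref{prop:thickening}. However, $Z$ cannot be obtained from Lemma~\ref{lem:constructions}: it has no $(-2)$-curves, and the contraction of $e$ yields a curve of self-intersection one. We do not know whether $Z$ is a support.
\end{example}

\end{document}
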